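\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\mn}{\medskip\noindent}

\title{The Contact Process on Periodic Trees:\\
A Short Proof and a Corrected Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Durrett studied local survival of the contact process on the tree
with periodic offspring numbers $(n,a_1,\ldots,a_k)$, where
$a_i\le Cn^{1-\delta}$. We give a short, self-contained proof that the critical
value is asymptotically $\sqrt{c_*(\log n)/n}$, and we find $c_*$ in all cases,
passing to subsequences where necessary. If $a_1\cdots a_k=n^{b+o(1)}$, their
original value $c_*=(k-b)/2$ is right for period two but not in general, and we
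determine exactly when it holds. For example, the $(n,1,1,2)$ tree has
$c_*=5/4$ and not $3/2$.
\end{abstract}

\section{Introduction}

In the contact process on a graph, a particle dies at rate 1 and gives birth
onto each vacant neighboring site at rate $\lambda$. The model is due to Harris
\cite{Harris}, and the standard reference is Liggett \cite{Lig99}. Pemantle
\cite{Pem92} discovered that on a tree the process can live forever while
leaving every finite set. If $\xi_t$ is the occupied set when we start with one
particle at the root $\rho$, the critical value for local survival is
$$
\lambda_2=\inf\{\lambda:\liminf_{t\to\infty}P(\rho\in\xi_t)>0\}.
$$

In the $(n,a_1,\ldots,a_k)$ tree the root has $n$ children, vertices in
generation $i\le k$ have $a_i$ children, and the pattern repeats with period
$k+1$. Throughout, $k\ge1$ and $C,\delta>0$ are fixed,
$1\le a_i\le Cn^{1-\delta}$, and $\log(a_1\cdots a_k)/\log n\to b$.
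(For periodic trees with comparable degrees, see Fernley \cite{Fern}.)
Building on \cite{Jiang}, Huang and Durrett \cite{HD} stated as their main
theorem that
\begin{equation}\label{HD}
\lambda_2\sim\sqrt{c_k(\log n)/n},\qquad c_k=(k-b)/2 .
\end{equation}
This is correct for period two.

\begin{theorem}\label{two}
On the $(n,a_1)$ tree, $\lambda_2\sim\sqrt{(1-b)(\log n)/(2n)}$.
\end{theorem}

For longer periods \eqref{HD} is false in general, so it cannot be proved as
stated. Call a vertex with $n$ children a \emph{hub}. The lower bound in
\cite{HD} lets a hub interact only with the hubs one period above and below it,
but hubs in its own generation can be much closer. Huang and Durrett later
published a corrigendum \cite{HDcorr} that changes the constant. We discuss it
after stating the general result.

Assume that each $a_i$ is either constant or tends to $\infty$, and that
$b_i=\lim(\log a_i)/\log n$ exists. This loses nothing: every subsequence has a
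further subsequence of this kind, and the proofs apply along subsequences.
Read the period backwards by setting
$$
d_i=a_{k+1-i},\qquad m_0=1,\qquad m_i=d_1\cdots d_i\qquad(1\le i\le k).
$$
Let $j$ be the first index with $d_j\to\infty$ and put
$$
\kappa=\min\{c_k,\ j-b_{k+1-j}\},
$$
or $\kappa=c_k$ if there is no such index. Since $b_i\le1-\delta$, we have
$\kappa>0$. Let $r$ be the integer with $r<\kappa\le r+1$. Then $0\le r<k$, and
$d_1,\ldots,d_r$ are constants.

\begin{theorem}\label{main}
On the $(n,a_1,\ldots,a_k)$ tree, $\lambda_2\sim\sqrt{c_*(\log n)/n}$, where
$$
c_*=\sum_{i=0}^{r-1}\frac1{m_i}+\frac{\kappa-r}{m_r}.
$$
\end{theorem}

When $k=1$ we have $r=0$ and $c_*=\kappa=c_1$, which gives Theorem \ref{two}.
If all the $a_i$ equal 1 then again $c_*=c_k$. Otherwise let $a_l$ be the last
entry larger than 1, and put
$$
\bar c=\min\{c_k,\ k+1-l-b_l\}.
$$
If $a_l\to\infty$ or $c_k\le k+1-l$, then $m_r=1$ and $c_*=\kappa=\bar c$.
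In the remaining case $r\ge k+1-l$, so $m_r>1$ and $\bar c<c_*<c_k$. Thus
\eqref{HD} holds exactly when $\bar c=c_k$. On the $(n,1,1,2)$ tree,
$\bar c=1$, $c_*=5/4$ and $c_k=3/2$.

As we recall it, $\bar c$ is the constant given in \cite{HDcorr}, and the credit
for it belongs there. We were not able to consult the text of that note, and
nothing below depends on it. We have not seen the answer in the remaining case
before.

\subsection{The survival time of a cluster of hubs}

From now on $\lambda=\sqrt{c(\log n)/n}$ with $c>0$ fixed, and $n$ is large.
Each hub has $N=na_1\cdots a_k$ hubs one period below it, and
\begin{equation}\label{ck}
\sqrt N\,\lambda^{k+1}=n^{-c_k+o(1)}.
\end{equation}
For $0\le i\le k$, a vertex $i$ generations above a hub has \emph{height} $i$.
The $m_i$ hubs that lie $i$ generations below it form an \emph{$i$-cluster}.
For a hub $h$, let $U_h$ be the set of non-hubs that can be reached from $h$
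without passing through another hub. The \emph{region} of a cluster $\CC$ is
$\CC\cup\bigcup_{h\in\CC}U_h$. Let $L_i$ be the extinction time of the process
restricted to the region of an $i$-cluster, started with all sites occupied.

Define exponents by
\begin{equation}\label{rec}
\gamma_0=c,\qquad \gamma_i=d_i(\gamma_{i-1}-1)\quad(1\le i\le r).
\end{equation}
The solution is $\gamma_i=m_i(c-\sum_{l<i}1/m_l)$, so
\begin{equation}\label{key}
r+\gamma_r=\kappa+m_r(c-c_*).
\end{equation}
By \eqref{rec}, if $\gamma_r>0$ then $\gamma_i>1$ for all $i<r$.

\begin{theorem}\label{surv}
If $\gamma_r>0$ then $EL_r\le n^{r+\gamma_r+o(1)}$.
\end{theorem}

Local survival begins when an $r$-cluster lives for time $n^\kappa$. By
\eqref{key} this happens at $c=c_*$. Section 2 proves Theorem \ref{surv} by
counting paths, and Section 3 deduces the lower bound on $\lambda_2$. Section 4
constructs test functions that obey the same recursion \eqref{rec}, and
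Section 5 combines them with duality to get the upper bound.

In contrast to \cite{HD}, we need no analysis of an equilibrium, no embedded
chain, no ignition lemma, no block construction and no second moment. A reader
who wants only Theorem \ref{two} can take $r=0$ and skip Lemma \ref{merge} and
the induction in Section 2.2.

\section{Upper bound on survival times of clusters}

We use the graphical representation \cite{Lig99}, with death marks at rate 1 on
each site and arrows at rate $\lambda$ on each directed edge. A \emph{path}
moves forward in time, may follow arrows, and avoids death marks. An event is
\emph{decreasing} if it is preserved by removing arrows and adding death marks.
The Harris--FKG inequality \cite[Theorem 20.4]{LP} says that
$P(A\cap B)\ge P(A)P(B)$ for decreasing events $A$ and $B$.

\subsection{Counting paths}

Non-hubs have degree at most $\Delta=1+\max_i a_i$, and $\Delta\lambda^2\to0$.
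A \emph{bridge} is a path that begins with an arrow out of a hub, ends with an
arrow into a hub, and visits no hub in between. We count walks as in \cite{HD}.
The picture of bridges spanning a hub's timeline also appears in \cite{Fern}.

Bridges that follow a given walk of $\ell$ steps, with arrows at times
$s_1<\cdots<s_\ell$, have intensity
$\lambda^\ell e^{-(s_\ell-s_1)}\,ds_1\cdots ds_\ell$. So they start at rate
$\lambda^\ell$ and have mean duration $\ell-1$.

Let $h\ne h'$ be hubs at distance $D$. A bridge from $h$ to $h'$ with $D+2l$
steps takes $l$ steps away from $h'$, all of them from non-hubs. There are at
most $2^{D+2l}\Delta^l$ such walks, so bridges from $h$ to $h'$ start at rate
\begin{equation}\label{phi}
\phi(h,h')\le(2\lambda)^D\sum_{l\ge0}(4\Delta\lambda^2)^l\le2(2\lambda)^D .
\end{equation}
If a third hub lies between $h$ and $h'$ then $\phi(h,h')=0$.

Next consider bridges from $h$ to itself through a given neighbor. Their first
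and last steps are determined, so there are at most $(4\Delta)^l$ walks with
$2l+2$ steps. The expected number of these bridges whose time span meets a given
interval of length $\ep\le1$ is therefore at most
\begin{equation}\label{loop}
\sum_{l\ge0}(4\Delta)^l\lambda^{2l+2}(2l+1+\ep)=(1+\ep+o(1))\lambda^2 .
\end{equation}

Finally, a walk of $\ell$ steps in $U_h$ takes at most $(\ell+k)/2$ steps away
from the root. So the probability that some path stays in $U_h$ throughout a
given interval of length $s$ is at most
\begin{equation}\label{long}
|U_h|\sum_{\ell\ge0}2^\ell\Delta^{(\ell+k)/2}\,
e^{-s}\frac{(\lambda s)^\ell}{\ell!}\le n^{O(1)}e^{-s/2}.
\end{equation}

\subsection{Proof of Theorem \ref{surv}}

Let $t_0=3\log^2n$ and $t_i=n^i/(\log n)^{i+1}$ for $i\ge1$. We show by
induction that
\begin{equation}\label{ind}
P(L_i\le t_i)\ge n^{-\gamma_i-o(1)}\qquad(0\le i\le r).
\end{equation}
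Monotonicity and the Markov property give $P(L_i>Mt)\le P(L_i>t)^M$ for integers
$M\ge 1$. Hence $EL_r\le t_r/P(L_r\le t_r)$, and \eqref{ind} implies the theorem.

\mn{\bf One hub.} Put $s=\log^2n$, $\ep=1/\log n$ and $I=[s,s+\ep]$. Consider
three decreasing events:
\begin{enumerate}
\item[(i)] no path stays in $U_h$ throughout $[0,s]$ or throughout
$[s+\ep,2s+\ep]$;
\item[(ii)] there is a death mark at $h$ during $I$;
\item[(iii)] no bridge from $h$ to $h$ has a time span that meets $I$.
\end{enumerate}
Together they imply $L_0\le t_0$. Indeed, by (i) a path in $\{h\}\cup U_h$ that
lasts through $[0,t_0]$ visits $h$ before and after $I$. It must pass the mark
in (ii) on a bridge, which (iii) forbids.

By \eqref{long}, event (i) has probability tending to 1. Bridges through
different neighbors of $h$ use independent marks. So \eqref{loop} and
Harris--FKG give
$$
P(L_0\le t_0)\ge\tfrac12(1-e^{-\ep})\bigl(1-(1+o(1))\lambda^2\bigr)^{n+1}
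=n^{-c-o(1)} .
$$

\mn{\bf Induction step.} An $i$-cluster consists of $d_i$ clusters of order
$i-1$, at distance $2i$ from each other. A path in its region either stays in
the region of one of these, or contains a bridge between two of them. By
\eqref{phi}, the expected number of such bridges that start in $[0,t_i]$ is at
most $2m_i^2t_i(2\lambda)^{2i}\to0$. Harris--FKG gives
$$
P(L_i\le t_i)\ge\tfrac12P(L_{i-1}\le t_i)^{d_i}.
$$
Since $t_i/t_{i-1}=n^{1+o(1)}$ and $\gamma_{i-1}>1$,
$$
P(L_{i-1}\le t_i)\ge1-\bigl(1-n^{-\gamma_{i-1}-o(1)}\bigr)^{\lfloor t_i/t_{i-1}\rfloor}
\ge n^{1-\gamma_{i-1}-o(1)}.
$$
Now \eqref{ind} follows from \eqref{rec}.\qed

\section{Lower bound on $\lambda_2$}

\begin{lemma}\label{lower}
If $c<c_*$ and $n$ is large, then $\int_0^\infty P(\rho\in\xi_t)\,dt<\infty$.
In particular $\lambda_2\ge\lambda$.
\end{lemma}

\begin{proof}
We use the branching comparison of \cite{HD}, with clusters in place of single
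hubs. By monotonicity we may take $c$ so close to $c_*$ that $\gamma_r>0$.
Partition the hubs into $r$-clusters, with $\{\rho\}$ a cluster by itself. The
region of $\{\rho\}$ embeds in that of any other cluster, so $EL_r$ bounds its
mean extinction time too.

Call $(\rho,0)$ a \emph{seed}. From each seed $(h,s)$, run the process started
from $\{h\}$ at time $s$ and restricted to the region of the cluster $\CC$ of
$h$. If it sends an arrow to a hub $h'\notin\CC$ at time $s'$, then $(h',s')$ is
a new seed, a child of $(h,s)$. All these processes use the same graphical
representation, and their union is $\xi_t$.

Each child is the end of a bridge that leaves $\CC$ while the parent's process
is alive. A bridge uses no marks from before its start. So, given the past of a
seed in $\CC$, its expected number of children at $h'$ is at most
$EL_r\sum_{h\in\CC}\phi(h,h')$.

Give hubs in generation $l(k+1)$ the weight $w=N^{-l/2}$. Outside $\CC$, a
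bridge from $h\in\CC$ can reach the $N$ hubs one period below $h$, the hub one
period above, and, for each $r<i\le k$, at most $m_i$ hubs of the same
generation at distance $2i$. By \eqref{phi},
\begin{equation}\label{row}
\sum_{h'\notin\CC}\phi(h,h')\frac{w(h')}{w(h)}
\le4\sqrt N(2\lambda)^{k+1}+2\sum_{i=r+1}^km_i(2\lambda)^{2i}.
\end{equation}
The first term is $n^{-c_k+o(1)}$ by \eqref{ck}. The terms of the last sum
decrease with $i$, and the first of them is $n^{-(r+1-b_{k-r})+o(1)}$. Either
$d_{r+1}$ is constant and $b_{k-r}=0$, or $j=r+1$. In both cases
$r+1-b_{k-r}\ge\kappa$. So \eqref{row} is at most $n^{-\kappa+o(1)}$.

By Theorem \ref{surv} and \eqref{key}, $m_r\,EL_r\,n^{-\kappa+o(1)}\to0$. Thus
the expected total weight of the children of a seed is at most half its own
weight. Summing over generations of seeds, the expected number of seeds at
$\rho$ is at most 2. Only their processes can occupy $\rho$, so the integral is
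at most $2EL_r$.
\end{proof}

\section{Lower bound on survival times of clusters}

Let $\LL$ be the generator of the process, and let $\sigma_x$ be the indicator
that $x$ is occupied. Let $x$ be a vertex of height $i$ with parent $y$. An
\emph{$(\alpha,\eta)$-function for $x$} is a function $g$ of the states of $x$
and its descendants within distance $i+1$, such that $0<g\le1=g(\emptyset)$ and
\begin{equation}\label{test}
\LL g\le
\begin{cases}
-\alpha\lambda\sigma_y\,g&\text{if $x$ is vacant,}\\
\alpha(\eta-g)&\text{if $x$ is occupied.}
\end{cases}
\end{equation}
In particular $\LL g\le\alpha\eta\sigma_x$. Since $g$ must climb to 1 before the
process dies, a small $\eta$ means a long survival time.

Exponential supermartingales on stars were used in \cite{Pem92,ChaDur,HD}. The
one below includes the state of the center, so that it covers ignition and
survival together.

\begin{lemma}\label{star}
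Let $0<c'<c$. For large $n$, each hub $h\ne\rho$ has a
$(1/2,n^{-c'})$-function $g$ with $g(\{h\})\le1/2$.
\end{lemma}

\begin{proof}
Define $\ep\in(0,1/4)$ by $(1-4\ep)c=c'$. Let $J$ be the number of occupied
children of $h$, and put
$$
g=\ep^{\sigma_h}q^J,\qquad 1/q=1+(1-\ep)\lambda .
$$
Births from grandchildren of $h$ only lower $g$, so we omit them. If $h$ is
vacant,
$$
\LL g/g\le J(1/q-1)-(1-\ep)\lambda(J+\sigma_y)=-(1-\ep)\lambda\sigma_y .
$$
If $h$ is occupied, write $X=\lambda J$. Since $1-q=q(1-\ep)\lambda$,
\begin{align*}
(\LL g+g)/g&\le1/\ep+J(1/q-1)-\lambda(n-J)(1-q)\\
&=1/\ep+(1-\ep)\bigl[(1+q\lambda)X-q\lambda^2n\bigr].
\end{align*}
When $X\le(1-\ep)\lambda^2n$ this is negative, because $\lambda\to0$, $q\to1$
and $\lambda^2n\to\infty$. For larger $X$ it is at most
$1/\ep+2X\le e^{\ep X}/2$, while $g\le e^{-(1-2\ep)X}$. So in both cases
$$
\LL g+g\le\tfrac12e^{-(1-3\ep)(1-\ep)\lambda^2n}\le\tfrac12n^{-c'}.\qedhere
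$$
\end{proof}

The next lemma moves a test function up one generation. It reflects the fact,
studied by Schapira and Valesin \cite{SV}, that survival times roughly multiply
when graphs are joined.

\begin{lemma}\label{merge}
Let $v$ be a non-hub whose $d$ children have $(\alpha,\eta)$-functions
$g_1,\ldots,g_d$. Suppose $\alpha\le1/2$ and $\eta\le n^{-\ep}d\lambda^2$ for a
fixed $\ep>0$. For large $n$ there are $\alpha'\le1/16$ and $\zeta>0$ such that
$$
G=(1-\alpha'\sigma_v)\prod_{l=1}^d\frac{\zeta+g_l}{\zeta+1}
$$
is an $(\alpha',\eta')$-function for $v$, with the following parameters.
\begin{enumerate}
\item[(a)] If $d$ is constant, then $\alpha'=\alpha\lambda/16$,
$\eta'=4(32\eta/\lambda^2)^d$ and $\zeta\to0$.
\item[(b)] If $d\to\infty$, then $\eta'=n^{-k-1}$ and $\zeta\le1/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=d-1$ in case (a) and $z=\min\{d/2,1/\lambda\}$ in case (b). In both cases
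$\lambda z\le1$, and $(d-z)/d$ is bounded away from 0. Put
$$
\alpha'=\tfrac1{16}\min\{1,(d-z)\alpha\lambda\},\qquad
\zeta=\frac{\alpha\eta}{\alpha'\lambda}.
$$
The factors of $G$ depend on disjoint sets of sites, and each transition changes
one site. Hence
\begin{equation}\label{prod}
\frac{\LL G}G=\frac{\LL(1-\alpha'\sigma_v)}{1-\alpha'\sigma_v}
+\sum_{l=1}^d\frac{\LL g_l}{\zeta+g_l}.
\end{equation}
By \eqref{test}, a vacant child contributes at most 0 to the sum, and an
occupied child at most $\alpha\eta/\zeta=\alpha'\lambda$. If $v$ is vacant, the
first term is $-\alpha'\lambda$ times the number of occupied neighbors of $v$.
This gives the first line of \eqref{test} for $G$.

Now suppose $v$ is occupied, so that the first term in \eqref{prod} is at most
$2\alpha'$. Call child $l$ \emph{lit} if $g_l<\min\{\zeta,1/2\}$, and let $Z$ be
the number of lit children. We have $\zeta\ge16\eta/(d\lambda^2)$,
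$d\lambda^2\to0$ and $\eta\to0$, so an unlit child has $g_l\ge2\eta$. Both lines
of \eqref{test} then give $\LL g_l\le-\alpha\lambda g_l$. An unlit child also has
$g_l/(\zeta+g_l)\ge1/(2+2\zeta)$. Therefore
\begin{equation}\label{occ}
\frac{\LL G}G\le2\alpha'+\alpha'\lambda Z-\frac{(d-Z)\alpha\lambda}{2+2\zeta}.
\end{equation}
By definition $(d-z)\alpha\lambda\ge16\alpha'$. By the hypothesis on $\eta$,
$(d-z)\alpha\lambda/\zeta=\alpha'(d-z)\lambda^2/\eta\ge16\alpha'$ as well. So
if $Z\le z$, the right side of \eqref{occ} is at most
$2\alpha'+\alpha'-4\alpha'=-\alpha'$, as required.

If $Z>z$, then \eqref{occ} gives $\LL G+\alpha'G\le\alpha'(3+\lambda d)G$. It
remains to check that $(3+\lambda d)G\le\eta'$. Each lit child contributes to
$G$ a factor of at most $\min\{2\zeta,\,1-1/(2+2\zeta)\}$.

In case (a), $Z=d$ and $\zeta=16\eta/\lambda^2\to0$, so $G\le(2\zeta)^d$
suffices.

In case (b), if $(d-z)\alpha\lambda\le1$ then $\zeta\le32n^{-\ep}$ and
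$G\le(2\zeta)^z$, where $z\to\infty$. Otherwise $d>2/\lambda$, so $z=1/\lambda$
and $\zeta\le8\eta/\lambda$. Then $G\le\exp(-1/(2\lambda+16\eta))$, where
$\eta\le n^{-\ep}$. Either way $\zeta\le1/\lambda$, and the bound on $G$ tends to
0 faster than any power of $n$.
\end{proof}

\section{Upper bound on $\lambda_2$}

Let $c>c_*$. We show that $\inf_tP(\rho\in\xi_t)>0$ for large $n$. With Lemma
\ref{lower}, this proves Theorem \ref{main}. Call a path to a hub \emph{direct}
if it stays in earlier generations than that hub until its last arrow.

\mn{\bf Step 1. Reaching the next generation of hubs.}

\begin{lemma}\label{push}
Let $h$ be a hub in generation $k+1$. For large $n$ there is a hub $h'$ in
generation $2(k+1)$ such that the probability $p$ of a direct path from $(h,0)$
to $h'$ satisfies $Np^2>1$.
\end{lemma}

\begin{proof}
Fix $c'\in(c_*,c)$, and define the $\gamma_i$ by \eqref{rec} with $\gamma_0=c'$.
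By \eqref{key}, $r+\gamma_r>\kappa$, and so $\gamma_i>1$ for $i<r$. We can
therefore apply Lemma \ref{star} and then Lemma \ref{merge}(a) $r$ times. Each
application of Lemma \ref{merge} divides $1-g(\{h\})$ by $1+\zeta$. Thus the
vertices of height $r$ have $(\alpha,\eta)$-functions, and the one for the
ancestor of $h$ satisfies
\begin{equation}\label{caseA}
\alpha\le\lambda^r,\qquad \eta=n^{-\gamma_r+o(1)},\qquad 1-g(\{h\})\ge1/3 .
\end{equation}
If $\kappa=c_k$, let $v$ be this ancestor (so $v=h$ when $r=0$).

If $\kappa<c_k$, then $j=r+1$ and $\gamma_r>\kappa-r=1-b_{k+1-j}$. This is the
hypothesis of Lemma \ref{merge}(b) with $d=d_j$. In this case let $v$ be the
ancestor of $h$ at height $j$. It has an $(\alpha,\eta)$-function $g$ with
\begin{equation}\label{caseB}
\alpha\eta\le n^{-k-1},\qquad 1-g(\{h\})\ge\lambda/6 .
\end{equation}

Let $W$ be a nonempty set of hubs below $v$ in generation $2(k+1)$. Let $V$
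consist of $v$, its descendants before that generation, and $W$. Run the process
on the finite tree $V$, starting from $\{h\}$. Since $g$ depends only on sites
in $V$, the bound $\LL g\le\alpha\eta\sigma_v$ still holds. Let $R$ be the first
time a site of $W$ is occupied, and put
$$
\pi=P(R<\infty),\qquad O_x=E\int_0^R\sigma_x\,dt<\infty .
$$
The process on $V$ dies out. So if $0\le f\le1$ and $f(\emptyset)=0$, Dynkin's
formula gives
\begin{equation}\label{dyn}
0\le f(\{h\})+E\int_0^R\LL f\,dt\le\pi .
\end{equation}
Taking $f=1-g$ yields
\begin{equation}\label{one}
1-g(\{h\})\le\pi+\alpha\eta\,O_v .
\end{equation}
For neighbors $x$ and $y$ we have $\LL\sigma_y\ge\lambda\sigma_x-2\sigma_y$, so
\eqref{dyn} gives $\lambda O_x\le2O_y+\pi$. Since $O_y=0$ on $W$, induction on
the distance to $W$ shows that
\begin{equation}\label{twoo}
O_x\le(3/\lambda)^{\operatorname{dist}(x,W)}\,\pi .
\end{equation}

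If $\kappa<c_k$, take $W=\{h'\}$ for any $h'$ below $v$. Its distance from $v$
is at most $2k+1$. By \eqref{caseB}, \eqref{one} and \eqref{twoo},
$\lambda/6\le2\pi$. Hence $Np^2\ge N\pi^2\ge n\lambda^2/144\to\infty$.

If $\kappa=c_k$, let $W$ contain one descendant of each of the $m_r$ hubs in the
$r$-cluster of $h$. Let $S_i$ be the sum of $O_x$ over the vertices of $V$ in
generation $k+1-i$, so that $S_r=O_v$ and $S_{r+1}=0$. Apply the left side of
\eqref{dyn} to $f=\sigma_x$, using
$\LL\sigma_x\le\lambda\sum_{y\sim x}\sigma_y-\sigma_x$. Summing over $x$ gives
$$
S_i\le\lambda S_{i-1}+\lambda d_{i+1}S_{i+1}\qquad(1\le i\le r).
$$
Since $d_{i+1}\lambda^2\to0$, downward induction on $i$ gives
$S_i\le2\lambda S_{i-1}$. By \eqref{twoo},
$$
O_v\le(2\lambda)^rS_0\le(2\lambda)^rm_r(3/\lambda)^{k+1}\pi .
$$
Insert this in \eqref{one}, and use \eqref{caseA} and \eqref{ck}:
$$
\tfrac13\le\pi\bigl(1+\sqrt N\,n^{c_k-r-\gamma_r+o(1)}\bigr).
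$$
Since $r+\gamma_r>c_k$, we get $\sqrt N\pi\to\infty$. Some $h'\in W$ has
$p\ge\pi/m_r$, and $m_r$ is constant.
\end{proof}

\mn{\bf Step 2. Returning to the root.}

\medskip
Criteria of the form $Np^2>1$ are known; see \cite{LS,SS,Lig99} for homogeneous
trees and \cite{Fern} for periodic ones. We prove the one we need by combining
duality with Pemantle's idea \cite{Pem92} of bounding
$u(t)=P(\rho\in\xi_t)$ in terms of its earlier values.

\begin{lemma}
If $p$ is as in Lemma \ref{push}, then $\inf_tu(t)>0$.
\end{lemma}

\begin{proof}
For a hub $h\ne\rho$, let $\tau_h$ be the first time a direct path from
$(\rho,0)$ reaches $h$. By symmetry, $P(\tau_h<\infty)$ has the same value $p_l$
for all $h$ in generation $l(k+1)$. We have $p_1>0$, and periodicity and the
strong Markov property give $p_{l+1}\ge p_l\,p$. So $N^lp_l^2>1$ for some $l$.
Let $H$ be the set of the $N^l$ hubs in generation $l(k+1)$, and choose
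$s<\infty$ with
$$
\sum_{h\in H}P(\tau_h\le s)^2>1 .
$$

Let $t>2s$. Define $\tau'_h$ like $\tau_h$, but starting from $(\rho,t)$ with
time and arrows reversed. Let $Z$ count the $h\in H$ with $\tau_h\le s$ and
$\tau'_h\le s$. The two conditions involve the disjoint intervals $[0,s]$ and
$[t-s,t]$, and reversal preserves the law of the marks. So the law of $Z$ does
not depend on $t$, and $EZ>1$. We can therefore fix $0<\ep<e^{-2s}$ with
$$
1-E(1-\ep)^Z>\ep .
$$

The function $u$ is continuous, and $u(t)\ge e^{-t}$. Suppose that it takes the
value $\ep$, and let $t>2s$ be the first time it does so.

The subtrees rooted at the $h\in H$ are disjoint copies of the whole tree. Their
marks are independent of all the $\tau_h$ and $\tau_h'$, $h\in H$. Condition on
these times. For each $h$ counted by $Z$, independently, its subtree contains a
path from $(h,\tau_h)$ to $(h,t-\tau'_h)$ with probability
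$u(t-\tau_h-\tau'_h)\ge\ep$. Any one of these completes a path from $(\rho,0)$ to
$(\rho,t)$. Hence $u(t)\ge1-E(1-\ep)^Z>\ep$, a contradiction. So $u(t)>\ep$ for
all $t$.
\end{proof}

\end{document}
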